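\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bN{\mathbb{N}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[A short proof of well-posedness under strong dissipativity]{A short proof of well-posedness for the strongly dissipative stochastic reaction-diffusion equation with super-linear noise}
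\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Han and Yi on the equation
$$
\partial_t u = a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu-\bar b u^{1+\beta}+\xi u^{1+\gamma}\dot F,\quad (t,x)\in\bR_+\times\bR^d,
$$
with random coefficients and colored noise $\dot F$. The theorem provides a unique global nonnegative solution, H\"older continuous in time and space, when $\gamma<\frac{\kappa(1+\beta)}{d+2}$, where $\kappa$ measures the regularity of the noise. We obtain both nonnegativity and the required comparison from one pathwise maximum principle, which involves no approximation of the noise. Explosion is then excluded by one application of Chebyshev's inequality at the truncation level. This also gives a polynomial tail bound for the supremum of the solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of the stochastic partial differential equation (SPDE)
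\begin{equation}\label{eq:main}
\partial_t u = Lu-\bar b u^{1+\beta}+\xi u^{1+\gamma}\dot F,\quad (t,x)\in\bR_+\times\bR^d;\quad u(0,\cdot)=u_0,
\end{equation}
where $\beta,\gamma>0$ and $Lu:=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu$. All coefficients may depend on $(\omega,t,x)$. The Gaussian noise $\dot F$ is white in time and has spatial correlation measure $f$, so that formally
$$
\bE[\dot F(t,x)\dot F(s,y)]=\delta_0(t-s)f(x-y).
$$

For noise coefficients of linear growth, equations of this kind are well understood; see \cite{Dal99,Kry99,FSS06} for Lipschitz drifts and \cite{Cer03} for dissipative polynomial ones. A super-linear noise coefficient can cause explosion. For the one-dimensional heat equation with space-time white noise and no reaction term, Mueller \cite{Mue91,Mue00} found the threshold $\gamma=1/2$, and Salins \cite{Sal25} proved that there is no explosion at the threshold. Non-explosion results for random coefficients or colored noise appear in \cite{Kry99,CH21,SZ25}. On bounded domains, Salins \cite{Sal22} showed that any $\gamma$ is allowed once $\beta$ is large enough, and Agresti, Germ and Veraar \cite{AGV26} have recently developed a local theory for rough initial data.

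Han and Yi \cite{HY24} treated \eqref{eq:main} on the whole space with random coefficients. They proved global well-posedness in Krylov's spaces for $\gamma<\frac{\kappa(1+\beta)}{d+2}$, with $\kappa$ as in Assumption \ref{ass:noise}. Our aim is to give a simpler proof of their theorem under the same hypotheses (Theorem \ref{thm:main}). The only results on SPDEs that we quote are Krylov's solvability theorem for Lipschitz equations and his embedding theorem \cite{Kry99}, both of which are also used in \cite{HY24}.

We keep the outline of Han and Yi. The nonlinearities are truncated at a level $m$, the dissipative term of the resulting solution $u_m$ is bounded by the initial mass, and $u_m$ is dominated by the solution $v_m$ of the equation with that term deleted. The use of the mass against explosion goes back to \cite{Mue91} and \cite[Section 8.4]{Kry99}. Two observations replace the technical parts of this outline.

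The first is that the inequalities $0\le u_m$ and $u_m\le v_m$ hold for the same deterministic reason. Each of $-u_m$ and $u_m-v_m$ is continuous, and on the open set where it is positive, its equation has no noise and a nonpositive source. The roughness of $\dot F$ therefore plays no role, and a short energy estimate shows that this set is empty (Lemma \ref{lem:max}). By contrast, nonnegativity for rough noise is usually proved through approximating equations, as in \cite{Shi94,CH19,HY24,AGV26}. The tools in our lemma are known ones. They are Stampacchia's truncation, It\^o's formula for a spatial mollification as in \cite{MPS06,Kry10}, and the Friedrichs commutator bound, which also appears in \cite[Lemma 4.7]{HY24}.

The second is that $v_m$ need not be bounded uniformly in $m$. To exclude explosion it is enough that $\bE\sup|v_m|^p=o(m^p)$. In Krylov's estimate for $v_m$, we bound the powers of $u_m\wedge m$ in excess of $1+\beta$ by the corresponding power of $m$. The mass estimate then gives
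$$
m^p\,\bP(\sup u_m\ge m)\le\bE\sup|v_m|^p\le N+N\bE\int_0^T\!\!\int_{\bR^d}(u_m\wedge m)^{p(1+\gamma)}\,dx\,dt\le Nm^{p-\theta}
$$
with $\theta>0$, as soon as $p\gamma<1+\beta$. The closest precedent we know is in \cite{Sal25}, where Chebyshev's inequality is used in a similar way for each doubling of the supremum and the resulting bounds are summed. Here one level suffices.

Section \ref{sec:prelim} describes the noise and the function spaces. Section \ref{sec:main} states the theorem and compares the two proofs, and Section \ref{sec:proof} contains our proof.

We close with notation. We write $r_+=\max\{r,0\}$ and $r\wedge s=\min\{r,s\}$, and we set $\inf\emptyset=\infty$. The Schwartz space on $\bR^d$ is $\cS$, and $(u,\phi)$ is the action of a distribution $u$ on $\phi$. Repeated indices $i,j,k$ are summed, and $T$ is a finite nonrandom time. Constants are denoted by $N$ and may change between occurrences. Statements in \cite{HY24} are numbered as in the arXiv version.

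\section{Preliminaries}\label{sec:prelim}

We work on a complete probability space $(\Omega,\cF,\bP)$ with a filtration $\{\cF_t\}$ satisfying the usual conditions and with predictable $\sigma$-field $\cP$. Let $f$ be a nonnegative, nonnegative definite tempered measure on $\bR^d$, and let $\mu$ be its Fourier transform. For $\phi,\psi\in\cS$, put
$$
\langle\phi,\psi\rangle_f:=\int_{\bR^d}\int_{\bR^d}\phi(y)\psi(y-y')\,dy\,f(dy')=(\phi,f*\psi)=c_d\int_{\bR^d}\hat\phi\,\overline{\hat\psi}\,d\mu,
$$
where $c_d>0$ is a normalizing constant. Choose an orthonormal basis $\{e_k\}\subset\cS$ of the Hilbert space generated by this form, and set $f_k:=f*e_k$. Each $f_k$ is bounded, because its Fourier transform is a finite measure. As in \cite{FSS06,HY24}, the expression $\sigma\dot F\,dt$ stands for $\sigma f_k\,dw^k_t$, where the $w^k$ are independent $\{\cF_t\}$-Wiener processes.

We impose the reinforced Dalang's condition in its spectral form; see \cite[Assumption 2.3 and Remark 2.5]{HY24}.

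\begin{assumption}\label{ass:noise}
For some $\kappa\in(0,1]$, we have $\int_{\bR^d}(1+|\eta|^2)^{\kappa-1}\mu(d\eta)<\infty$.
\end{assumption}

\begin{definition}[Stochastic Banach spaces]
Let $p\ge2$ and $n\in\bR$. The spaces $H_p^n$ and $H_p^n(\ell_2)$ consist of the real and $\ell_2$-valued tempered distributions $u$ with finite norm $\|\,|(1-\Delta)^{n/2}u|\,\|_{L_p}$. For a stopping time $\tau\le T$, the space $\bH_p^n(\tau)$ consists of the predictable $H_p^n$-valued processes with
$$
\|u\|_{\bH_p^n(\tau)}^p:=\bE\int_0^\tau\|u(t)\|_{H_p^n}^p\,dt<\infty,
$$
and $\bH_p^n(\tau,\ell_2)$ is defined likewise. We put $\bL_p(\tau):=\bH_p^0(\tau)$ and $U_p^\kappa:=L_p(\Omega,\cF_0;H_p^{\kappa-2/p})$.
\end{definition}

\begin{definition}[Solution spaces]
A process $u\in\bH_p^\kappa(\tau)$ belongs to $\cH_p^\kappa(\tau)$ if there are $u_0\in U_p^\kappa$, $G\in\bH_p^{\kappa-2}(\tau)$ and $\Sigma\in\bH_p^{\kappa-1}(\tau,\ell_2)$ such that, for each $\phi\in\cS$, almost surely,
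\begin{equation}\label{eq:weak}
(u(t),\phi)=(u_0,\phi)+\int_0^t(G(s),\phi)\,ds+\int_0^t(\Sigma^k(s),\phi)\,dw_s^k\quad\text{for all }t\le\tau.
\end{equation}
The norm $\|u\|_{\cH_p^\kappa(\tau)}$ is the sum of the norms of $u$, $u_0$, $G$ and $\Sigma$ in these four spaces, and it is $+\infty$ if $u\notin\cH_p^\kappa(\tau)$. We write $u\in\cH_{p,loc}^\kappa$ if $u\in\cH_p^\kappa(\rho_n)$ for some bounded stopping times $\rho_n\uparrow\infty$. All equations below are understood in the weak sense \eqref{eq:weak}.
\end{definition}

The next statement is \cite[Theorem 7.2]{Kry99} combined with the Sobolev embedding $H_p^{s}\subset C^{s-d/p}(\bR^d)$ for $0<s-d/p<1$.

\begin{theorem}[Krylov]\label{thm:embed}
Let $\tau\le T$ be a stopping time, and let
\begin{equation}\label{eq:alpha}
\frac1p<\alpha_1<\alpha_2<\frac12\Big(\kappa-\frac dp\Big).
\end{equation}
Every $u\in\cH_p^\kappa(\tau)$ has a version with paths in $C^{\alpha_1-1/p}([0,\tau];H_p^{\kappa-2\alpha_2})$, and
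\begin{equation}\label{eq:holder}
\bE|u|^p_{C^{\alpha_1-1/p}([0,\tau];C^{\kappa-2\alpha_2-d/p}(\bR^d))}\le N(\alpha_1,\alpha_2,\kappa,d,p,T)\|u\|_{\cH_p^\kappa(\tau)}^p.
\end{equation}
\end{theorem}

Exponents satisfying \eqref{eq:alpha} exist exactly when $p>(d+2)/\kappa$, and in that case we always use this version. Its paths lie in $C([0,\tau];L_p)$ and are bounded and uniformly continuous on $[0,\tau]\times\bR^d$. In particular, $u(t,x)\to0$ as $|x|\to\infty$. Moreover,
\begin{equation}\label{eq:sup}
\bE\sup_{t\le\tau,\,x\in\bR^d}|u(t,x)|^p\le N(\kappa,d,p,T)\|u\|_{\cH_p^\kappa(\tau)}^p.
\end{equation}

Assumption \ref{ass:noise} enters only through the following estimate of Ferrante and Sanz-Sol\'e \cite[Lemma 3]{FSS06}. We include their argument in a form that also covers $\kappa=1$.

\begin{lemma}\label{lem:noise}
Under Assumption \ref{ass:noise}, for $p\ge2$ and $\sigma\in L_p$ we have
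$$
\|(\sigma f_k)_{k}\|_{H_p^{\kappa-1}(\ell_2)}\le N(d,\kappa,f)\|\sigma\|_{L_p}.
$$
\end{lemma}

\begin{proof}
For $s>0$, let $R_s$ be the convolution kernel of $(1-\Delta)^{(\kappa-1)/2}e^{s\Delta}$. It is a nonnegative Schwartz function, and Assumption \ref{ass:noise} gives $\langle R_s,R_s\rangle_f\le N$ uniformly in $s$. If $\sigma\in\cS$, then $R_s*(\sigma f_k)(x)=\langle R_s(x-\cdot)\sigma,e_k\rangle_f$. Hence, by Bessel's inequality,
$$
\sum_{k\le n}|R_s*(\sigma f_k)(x)|^2\le\int_{\bR^d}\int_{\bR^d}R_s(y)R_s(y+y')\,|\sigma(x-y)\sigma(x-y-y')|\,dy\,f(dy').
$$
By the inequalities of Minkowski and H\"older, the $L_{p/2}(dx)$-norm of the right side is at most $\langle R_s,R_s\rangle_f\|\sigma\|_{L_p}^2$. Since each $f_k$ is bounded, the resulting bound for the left side extends to $\sigma\in L_p$ by density. Now let $s\downarrow0$ and then $n\to\infty$.
\end{proof}

\section{Main results}\label{sec:main}

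The hypotheses on the coefficients are those of \cite[Assumption 3.1]{HY24}.

\begin{assumption}\label{ass:coef}
The functions $a^{ij},b^i,c,\bar b,\xi$ are $\cP\times\cB(\bR^d)$-measurable. For some $K>0$, all $(\omega,t,x)$ and all $\eta\in\bR^d$,
$$
K^{-1}|\eta|^2\le a^{ij}\eta^i\eta^j\le K|\eta|^2,\qquad \bar b\ge K^{-1},
$$
and, with norms taken in $x$,
$$
\sum_{i,j}|a^{ij}|_{C^2}+\sum_i|b^i|_{C^2}+|c|_{C^2}+|\bar b|_{C^2}+|\xi|_{L_\infty}\le K.
$$
\end{assumption}

Parts (i) and (ii) below are \cite[Theorem 3.3]{HY24}. Part (iii) is a by-product of our proof.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:noise} and \ref{ass:coef} hold, and let $\beta,\gamma>0$ and $p$ satisfy
\begin{equation}\label{eq:range}
\gamma<\frac{\kappa(1+\beta)}{d+2}\quad\text{and}\quad\frac{d+2}{\kappa}<p<\frac{1+\beta}{\gamma}.
\end{equation}
Let $u_0\in L_1(\Omega,\cF_0;L_1(\bR^d))\cap U_p^\kappa$ be nonnegative.
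\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has exactly one nonnegative solution $u\in\cH_{p,loc}^\kappa$.
\item[(ii)] If $\tau\le T$ is a stopping time and $\alpha_1,\alpha_2$ satisfy \eqref{eq:alpha}, then almost surely
$$
u\in C^{\alpha_1-1/p}\big([0,\tau];C^{\kappa-2\alpha_2-d/p}(\bR^d)\big),
$$
and \eqref{eq:holder} holds.
\item[(iii)] Put $\theta:=\min\{p,\,1+\beta-p\gamma\}>0$. There is $N=N(d,p,\kappa,f,K,T)$ such that, for all $m\in\bN$,
\begin{equation}\label{eq:tail}
\bP\Big(\sup_{t\le T,\,x\in\bR^d}u(t,x)\ge m\Big)\le Nm^{-\theta}\Big(\|u_0\|_{U_p^\kappa}^p+\bE\|u_0\|_{L_1}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the proof of Han and Yi]
Three arguments of \cite{HY24} are no longer needed.
\begin{enumerate}
\item[(a)] Nonnegativity is obtained there by smoothing $u_0$, keeping finitely many Wiener processes, proving convergence, and invoking the maximum principle for SPDEs of \cite{Kry07}; see \cite[Lemma 4.3]{HY24}.
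\item[(b)] The inequality $u_m\le v_m$ has a separate proof with Yamada--Watanabe functions and weights in space and time; see \cite[Lemma 4.7]{HY24}.
\item[(c)] Non-explosion uses additional stopping times for the accumulated dissipation, an absorption argument bounding $v_m$ up to those times, and an iterated limit; see \cite[Lemmas 4.8 and 4.9]{HY24}.
\end{enumerate}
Lemma \ref{lem:max} replaces (a) and (b), and the elementary inequality \eqref{eq:elementary} replaces (c). We also note that the absorption in (c), as written, uses $p(1+\gamma)>1+\beta$, which does not follow from \eqref{eq:range}. Inequality \eqref{eq:elementary} holds in the whole range.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The hypotheses of Theorem \ref{thm:main} are in force throughout this section, so $p>d+2\ge3$. Section \ref{sec:local} constructs nonnegative solutions $u_m$ of truncated equations. Section \ref{sec:bounds} shows that $u_m$ is unlikely to reach its truncation level, and Section \ref{sec:end} pastes the $u_m$ together.

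Symmetrizing $(a^{ij})$ does not change $L$, so we assume $a^{ij}=a^{ji}$. Then, for $z\in L_p$, in the sense of distributions,
\begin{equation}\label{eq:div}
Lz=(a^{ij}z)_{x^ix^j}+(\tilde b^iz)_{x^i}+\tilde cz,
\end{equation}
where $\tilde b^i:=b^i-2a^{ij}_{x^j}$ and $\tilde c:=c-b^i_{x^i}+a^{ij}_{x^ix^j}$ are bounded by $N(d,K)$.

\subsection{Existence, uniqueness, and nonnegativity of local solutions}\label{sec:local}

We use Krylov's solvability theorem in the following special case.

\begin{theorem}[Krylov]\label{thm:krylov}
Let $\tau\le T$ be a stopping time. Let $g(t,x,r)$ and $\sigma(t,x,r)$ be real $\cP\times\cB(\bR^d)\times\cB(\bR)$-measurable functions that are Lipschitz in $r$ with a constant $\Lambda$ independent of $(\omega,t,x)$. Suppose their values $g(0),\sigma(0)$ at $r=0$ lie in $\bL_p(\tau)$. Then
$$
du=(Lu+g(u))\,dt+\sigma(u)f_k\,dw_t^k,\quad 0<t\le\tau;\quad u(0)=u_0
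$$
has a unique solution in $\cH_p^\kappa(\tau)$, and
\begin{equation}\label{eq:krylov}
\|u\|_{\cH_p^\kappa(\tau)}\le N(d,p,\kappa,f,K,T,\Lambda)\big(\|u_0\|_{U_p^\kappa}+\|g(0)\|_{\bL_p(\tau)}+\|\sigma(0)\|_{\bL_p(\tau)}\big).
\end{equation}
\end{theorem}

\begin{proof}
We apply \cite[Theorem 5.1]{Kry99}, restated in \cite[Theorem 2]{FSS06}, with $n=\kappa-2$. It concerns the equation $du=(a^{ij}u_{x^ix^j}+G(u))\,dt+\Sigma^k(u)\,dw_t^k$ with predictable $G$ and $\Sigma$, and its conditions on $a^{ij}$ follow from Assumption \ref{ass:coef}. It gives unique solvability in $\cH_p^\kappa(\tau)$, with a bound in terms of $u_0\in U_p^\kappa$, $G(0)\in\bH_p^{\kappa-2}(\tau)$ and $\Sigma(0)\in\bH_p^{\kappa-1}(\tau,\ell_2)$, provided that for every $\ep>0$
$$
\|G(u)-G(v)\|_{H_p^{\kappa-2}}+\|\Sigma(u)-\Sigma(v)\|_{H_p^{\kappa-1}(\ell_2)}\le\ep\|u-v\|_{H_p^\kappa}+N_\ep\|u-v\|_{H_p^{\kappa-2}}.
$$
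Take $G(u)=(b^iu)_{x^i}+(c-b^i_{x^i})u+g(u)$ and $\Sigma^k(u)=\sigma(u)f_k$. By Lemma \ref{lem:noise} and $\kappa-2\le-1$, the left side is at most $N\|u-v\|_{L_p}$. The required inequality follows by interpolation, since $\kappa-2<0<\kappa$.
\end{proof}

\begin{lemma}[Pathwise maximum principle]\label{lem:max}
Let $g,\sigma\in\bL_p(T)$, and let $z\in\cH_p^\kappa(T)$ satisfy
$$
dz=(Lz+g)\,dt+\sigma f_k\,dw_t^k,\qquad z(0)\le0.
$$
If $g\le0$ and $\sigma=0$ wherever $z>0$, then almost surely $z\le0$ on $[0,T]\times\bR^d$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta\ge0$ with integral one and support in the unit ball. Write $\zeta_\ep(x)=\ep^{-d}\zeta(x/\ep)$ and $h^{(\ep)}=h*\zeta_\ep$, the convolution being in $x$. For $\ep,\delta>0$, put $Z:=(z^{(\ep)}-\delta)_+$ and consider the event
$$
A_{\ep,\delta}:=\big\{|z(t,x)-z(t,y)|\le\delta\text{ whenever }t\le T\text{ and }|x-y|\le2\ep\big\}.
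$$
On this event, $|z(t,y)-z^{(\ep)}(t,x)|\le\delta$ for $|y-x|\le\ep$. Therefore, on $A_{\ep,\delta}$,
\begin{equation}\label{eq:key}
Z(t,x)>0\quad\Longrightarrow\quad 0<z(t,y)\le2z^{(\ep)}(t,x)\quad\text{whenever }|y-x|\le\ep.
\end{equation}

\textit{Step 1 (Removing the noise).} Fix $x$. Testing the equation with $\zeta_\ep(x-\cdot)$ shows that $z^{(\ep)}(\cdot,x)$ is a real It\^o process. We have $Z(0,x)=0$, and It\^o's formula for the $C^2$ function $r\mapsto(r-\delta)_+^p$ gives
$$
d(Z^p)=pZ^{p-1}\big((Lz)^{(\ep)}+g^{(\ep)}\big)dt+\frac{p(p-1)}2Z^{p-2}\sum_k\big|(\sigma f_k)^{(\ep)}\big|^2dt+pZ^{p-1}(\sigma f_k)^{(\ep)}dw_t^k.
$$
On $A_{\ep,\delta}$, the hypothesis and \eqref{eq:key} give $g^{(\ep)}\le0$ and $(\sigma f_k)^{(\ep)}=0$ wherever $Z>0$. So the It\^o correction vanishes on this event, and so does the quadratic variation of the stochastic integral. A continuous local martingale is almost surely constant on $[0,T]$ on the event that its quadratic variation at $T$ is zero, as one sees by stopping it when the quadratic variation first becomes positive. Hence, almost surely on $A_{\ep,\delta}$,
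\begin{equation}\label{eq:pathwise}
Z^p(t,x)\le p\int_0^tZ^{p-1}(s,x)\,(Lz)^{(\ep)}(s,x)\,ds.
\end{equation}
By \eqref{eq:div}, the function $(Lz)^{(\ep)}$ is pathwise bounded and is continuous in $x$. Thus both sides of \eqref{eq:pathwise} are continuous in $(t,x)$, and one null set serves for all $(t,x)$.

\textit{Step 2 (Energy estimate).} We stay on $A_{\ep,\delta}$, and in this step $N=N(d,p,K)$. By \eqref{eq:div},
$$
(Lz)^{(\ep)}=\big(a^{ij}z^{(\ep)}_{x^j}+r^i\big)_{x^i}+r^0,
$$
where $r^0:=(\tilde cz)^{(\ep)}$ and, for $1\le i\le d$, with the time variable omitted,
$$
r^i(x):=\int_{\bR^d}\big(a^{ij}(y)-a^{ij}(x)\big)z(y)\,(\zeta_\ep)_{x^j}(x-y)\,dy+(\tilde b^iz)^{(\ep)}(x).
$$
In this integral $|a^{ij}(y)-a^{ij}(x)|\le N\ep$, while $\|(\zeta_\ep)_{x^j}\|_{L_1}\le N/\ep$. So \eqref{eq:key} yields
$$
Z+|r^0|+|r^1|+\dots+|r^d|\le Nz^{(\ep)}\le N(z_+)^{(\ep)}\quad\text{on }\{Z>0\}.
$$
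At each time $Z^{p-1}$ is $C^1$ in $x$, and it has compact support because $z$ vanishes at infinity. Integration by parts, ellipticity and Young's inequality give
\begin{align*}
\int_{\bR^d}Z^{p-1}(Lz)^{(\ep)}\,dx
&=\int_{\bR^d}\Big(-(p-1)Z^{p-2}z^{(\ep)}_{x^i}\big(a^{ij}z^{(\ep)}_{x^j}+r^i\big)+Z^{p-1}r^0\Big)dx\\
&\le N\int_{\bR^d}\Big(Z^{p-2}\sum_{i=1}^d|r^i|^2+Z^{p-1}|r^0|\Big)dx
\le N\big\|(z_+)^{(\ep)}\big\|_{L_p}^p\le N\|z_+\|_{L_p}^p.
\end{align*}
Now integrate \eqref{eq:pathwise} in $x$. Fubini's theorem applies, since $\|Z\|_{L_p}\le\|z\|_{L_p}$ and $\|(Lz)^{(\ep)}\|_{L_p}\le N_\ep\|z\|_{L_p}$. We obtain, almost surely on $A_{\ep,\delta}$,
$$
\big\|(z^{(\ep)}(t)-\delta)_+\big\|_{L_p}^p\le N\int_0^t\|z_+(s)\|_{L_p}^p\,ds\quad\text{for all }t\le T.
$$

\textit{Step 3 (Conclusion).} Since $z$ is uniformly continuous, for fixed $\delta$ almost every $\omega$ lies in $A_{\ep,\delta}$ for all small $\ep$. Let $\ep\downarrow0$ and then $\delta\downarrow0$ along sequences. By Fatou's lemma, almost surely $\|z_+(t)\|_{L_p}^p\le N\int_0^t\|z_+(s)\|_{L_p}^p\,ds$ for all $t\le T$. Gr\"onwall's inequality gives $z_+=0$.
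\end{proof}

For $m\in\bN$ and $\lambda>0$, the function $r\mapsto(r_+\wedge m)^{1+\lambda}$ is Lipschitz and vanishes for $r\le0$. By Theorem \ref{thm:krylov}, there is a unique process $u_m$ that belongs to $\cH_p^\kappa(T)$ for every $T$ and solves
\begin{equation}\label{eq:cut}
du_m=\big(Lu_m-\bar b\,(u_{m+}\wedge m)^{1+\beta}\big)dt+\xi\,(u_{m+}\wedge m)^{1+\gamma}f_k\,dw_t^k,\qquad u_m(0)=u_0.
\end{equation}
Both nonlinear terms vanish wherever $u_m<0$. Hence Lemma \ref{lem:max}, applied to $z=-u_m$, shows that $u_m\ge0$.

\subsection{Bounds on local solutions}\label{sec:bounds}

We begin with the mass estimate of \cite[Lemma 4.5]{HY24}, keeping the mass itself on the left side.

\begin{lemma}\label{lem:mass}
For every $m\in\bN$,
$$
\bE\int_0^T\!\!\int_{\bR^d}\big(u_m+(u_m\wedge m)^{1+\beta}\big)\,dx\,dt\le N(d,K,T)\,\bE\|u_0\|_{L_1}.
$$
\end{lemma}

\begin{proof}
The Schwartz functions $\psi_n(x):=\exp\big(1-\sqrt{1+|x/n|^2}\big)$ increase to $1$, and their first and second derivatives are bounded in absolute value by $N(d)\psi_n$. Since $u_m\ge0$, \eqref{eq:div} gives $(Lu_m,\psi_n)\le N(u_m,\psi_n)$ with $N=N(d,K)$. Test \eqref{eq:cut} with $\psi_n$. The noise coefficient lies in $\bH_p^{\kappa-1}(T,\ell_2)$, so the stochastic integral is a square integrable martingale. Taking expectations and using $\bar b\ge K^{-1}$, we find that
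$$
\varphi_n(t):=\bE(u_m(t),\psi_n)+K^{-1}\bE\int_0^t\big((u_m(s)\wedge m)^{1+\beta},\psi_n\big)\,ds
$$
satisfies $\varphi_n(t)\le\bE\|u_0\|_{L_1}+N\int_0^t\varphi_n(s)\,ds$. By \eqref{eq:sup}, $\varphi_n$ is bounded on $[0,T]$, so Gr\"onwall's inequality gives $\varphi_n(t)\le e^{Nt}\,\bE\|u_0\|_{L_1}$. The lemma follows by monotone convergence as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:tail}
For every $m\in\bN$, inequality \eqref{eq:tail} holds with $u_m$ in place of $u$.
\end{lemma}

\begin{proof}
Regard $\xi(u_m\wedge m)^{1+\gamma}\in\bL_p(T)$ as a given function. Theorem \ref{thm:krylov} with $\Lambda=0$ provides $v_m\in\cH_p^\kappa(T)$ such that
$$
dv_m=Lv_m\,dt+\xi(u_m\wedge m)^{1+\gamma}f_k\,dw_t^k,\qquad v_m(0)=u_0.
$$
The difference $z=u_m-v_m$ satisfies $dz=(Lz-\bar b(u_m\wedge m)^{1+\beta})\,dt$ and $z(0)=0$. Thus $u_m\le v_m$ by Lemma \ref{lem:max}. Chebyshev's inequality, \eqref{eq:sup} and \eqref{eq:krylov} now give
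\begin{equation}\label{eq:cheb}
m^p\,\bP\Big(\sup_{t\le T,\,x}u_m\ge m\Big)\le\bE\sup_{t\le T,\,x}|v_m|^p\le N\|u_0\|_{U_p^\kappa}^p+N\bE\int_0^T\!\!\int_{\bR^d}(u_m\wedge m)^{p(1+\gamma)}\,dx\,dt,
\end{equation}
where $N=N(d,p,\kappa,f,K,T)$ does not depend on $m$, because $\Lambda=0$. Next,
\begin{equation}\label{eq:elementary}
r^{p(1+\gamma)}\le m^{p-\theta}\big(r+r^{1+\beta}\big)\quad\text{for }0\le r\le m.
\end{equation}
Indeed, the definition of $\theta$ gives $p-\theta\ge0$ and $p(1+\gamma)\le(p-\theta)+(1+\beta)$. So the left side is at most $r$ if $r\le1$, and at most $m^{p-\theta}r^{1+\beta}$ if $1\le r\le m$. By \eqref{eq:elementary} and Lemma \ref{lem:mass}, the last term of \eqref{eq:cheb} is at most $Nm^{p-\theta}\,\bE\|u_0\|_{L_1}$. Divide by $m^p$ and use $m^{-p}\le m^{-\theta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

What remains is the usual localization, as in \cite[Section 8.4]{Kry99} and \cite{HY24}. The process $\sup_xu_m(t,x)$ is adapted and continuous, so
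$$
\tau_m:=\inf\Big\{t\ge0:\sup_xu_m(t,x)\ge m\Big\}
$$
is a stopping time. The truncation in \eqref{eq:cut} is inactive before $\tau_m$. Hence $u_m$ is a nonnegative solution of \eqref{eq:main} on $[0,\tau_m\wedge T]$ for every $T$.

\textit{Step 1 (Uniqueness up to $\tau_m$).} Let $\tau$ be a bounded stopping time, and let $\tilde u\in\cH_p^\kappa(\tau)$ be a nonnegative solution of \eqref{eq:main} on $[0,\tau]$. We claim that, almost surely,
\begin{equation}\label{eq:agree}
\tilde u=u_m\quad\text{on }[0,\tau\wedge\tau_m].
\end{equation}
Put $\rho:=\tau\wedge\inf\{t\le\tau:\sup_x\tilde u(t,x)\ge m\}$. Then $\tilde u$ solves \eqref{eq:cut} on $[0,\rho]$, so $\tilde u=u_m$ there by Theorem \ref{thm:krylov}. If $\rho<\tau$, it follows that $\sup_xu_m(\rho,x)\ge m$, and so $\tau_m\le\rho$. Thus $\tau\wedge\tau_m\le\rho$ in every case, which proves \eqref{eq:agree}.

\textit{Step 2 (Global existence and uniqueness).} Let $m<n$. By \eqref{eq:agree}, the processes $u_n$ and $u_m$ agree up to time $\tau_m\wedge\tau_n$. This forces $\tau_m\le\tau_n$, since $\tau_n<\tau_m$ would give
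$$
n\le\sup_xu_n(\tau_n,x)=\sup_xu_m(\tau_n,x)<m.
$$
By Lemma \ref{lem:tail}, $\bP(\tau_m\le T)\to0$ for each $T$, so $\tau_m\uparrow\infty$ almost surely. We may therefore define $u(t):=u_m(t)$ for $t\le\tau_m$. This process is a nonnegative solution of \eqref{eq:main}, and $u\in\cH_p^\kappa(\tau_m\wedge m)$ for all $m$. Hence $u\in\cH_{p,loc}^\kappa$. If $\tilde u\in\cH_{p,loc}^\kappa$ is another nonnegative solution, with localizing times $\rho_n\uparrow\infty$, then \eqref{eq:agree} gives $\tilde u=u$ on $[0,\rho_n\wedge\tau_m]$ for all $n$ and $m$. This proves (i).

\textit{Step 3 (Regularity and the tail bound).} On $\{\tau_m>T\}$, we have $u=u_m$ throughout $[0,T]$, and these events increase to an event of probability one. So Theorem \ref{thm:embed}, applied to each $u_m$, gives the almost sure H\"older continuity in (ii). Inequality \eqref{eq:holder} is Theorem \ref{thm:embed} if $u\in\cH_p^\kappa(\tau)$, and its right side is infinite otherwise. Finally, $\sup_{t\le T,\,x}u<m$ on $\{\tau_m>T\}$, so (iii) follows from Lemma \ref{lem:tail}. \qed

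\begin{thebibliography}{AGV26}

\bibitem[AGV26]{AGV26}
A.~Agresti, F.~Germ, and M.~Veraar.
An optimal local theory for reaction-diffusion equations driven by non-trace-class noise.
arXiv:2606.07417, 2026.

\bibitem[Cer03]{Cer03}
S.~Cerrai.
Stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term.
\emph{Probab. Theory Related Fields}, 125:271--304, 2003.

\bibitem[CH19]{CH19}
L.~Chen and J.~Huang.
Comparison principle for stochastic heat equation on $\bR^d$.
\emph{Ann. Probab.}, 47:989--1035, 2019.

\bibitem[CH21]{CH21}
J.-H.~Choi and B.-S.~Han.
A regularity theory for stochastic partial differential equations with a super-linear diffusion coefficient and a spatially homogeneous colored noise.
\emph{Stochastic Process. Appl.}, 135:1--30, 2021.

\bibitem[Dal99]{Dal99}
R.~C.~Dalang.
Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s.
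\emph{Electron. J. Probab.}, 4, paper no.~6, 1999.

\bibitem[FSS06]{FSS06}
M.~Ferrante and M.~Sanz-Sol\'e.
SPDEs with coloured noise: analytic and stochastic approaches.
\emph{ESAIM Probab. Stat.}, 10:380--405, 2006. arXiv:math/0408140.

\bibitem[HY24]{HY24}
B.-S.~Han and J.~Yi.
$L_p$-regularity theory for the stochastic reaction-diffusion equation with super-linear multiplicative noise and strong dissipativity.
\emph{J. Differential Equations}, 379, 2024. arXiv:2304.11879.

\bibitem[Kry99]{Kry99}
N.~V.~Krylov.
An analytic approach to SPDEs.
In \emph{Stochastic Partial Differential Equations: Six Perspectives}, Math. Surveys Monogr. 64, pages 185--242. Amer. Math. Soc., 1999.

\bibitem[Kry07]{Kry07}
N.~V.~Krylov.
Maximum principle for SPDEs and its applications.
In \emph{Stochastic Differential Equations: Theory and Applications}, pages 311--338. World Scientific, 2007.

\bibitem[Kry10]{Kry10}
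N.~V.~Krylov.
It\^o's formula for the $L_p$-norm of stochastic $W_p^1$-valued processes.
\emph{Probab. Theory Related Fields}, 147:583--605, 2010.

\bibitem[MPS06]{MPS06}
L.~Mytnik, E.~Perkins, and A.~Sturm.
On pathwise uniqueness for stochastic heat equations with non-Lipschitz coefficients.
\emph{Ann. Probab.}, 34:1910--1959, 2006.

\bibitem[Mue91]{Mue91}
C.~Mueller.
Long time existence for the heat equation with a noise term.
\emph{Probab. Theory Related Fields}, 90:505--517, 1991.

\bibitem[Mue00]{Mue00}
C.~Mueller.
The critical parameter for the heat equation with a noise term to blow up in finite time.
\emph{Ann. Probab.}, 28:1735--1746, 2000.

\bibitem[Sal22]{Sal22}
M.~Salins.
Global solutions for the stochastic reaction-diffusion equation with super-linear multiplicative noise and strong dissipativity.
\emph{Electron. J. Probab.}, 27, paper no.~12, 2022.

\bibitem[Sal25]{Sal25}
M.~Salins.
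Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime.
\emph{Ann. Probab.}, 53:223--238, 2025.

\bibitem[Shi94]{Shi94}
T.~Shiga.
Two contrasting properties of solutions for one-dimensional stochastic partial differential equations.
\emph{Canad. J. Math.}, 46:415--437, 1994.

\bibitem[SZ25]{SZ25}
M.~Salins and Y.~Zhang.
Nonexplosion for a large class of superlinear stochastic parabolic equations, in arbitrary spatial dimension.
arXiv:2505.00954, 2025.

\end{thebibliography}

\end{document}
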